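\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\newtheorem{CorollaryX}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{On the Kazdan--Warner equation at the critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Kazdan--Warner equation
\[
\Delta u+h(x)e^u=c
\]
on a closed manifold of dimension $n$, where $h$ changes sign and has negative mean. Kazdan and Warner found in 1974 a number $c_0<0$ such that the equation is solvable for $c_0<c<0$ and not for $c<c_0$. Solvability at $c_0$ itself was known for surfaces and for K\"ahler surfaces. We settle the question in every dimension. If $n\leqslant9$, there is always exactly one smooth solution. If $n\geqslant10$, then on every manifold there is a nonempty open set of functions $h$ for which there is none. In all dimensions the critical equation has a unique weak solution. Its singular set has Hausdorff codimension at least $10$, and every closed submanifold of codimension at least $10$ occurs. The proofs adapt the logarithmic test function that Jin, Yan and Zhao \cite{JYZ} used for Hamilton--Jacobi equations with a sign-changing discount. They allow a drift term, and so apply to the Chern scalar curvature of compact Hermitian manifolds of negative Gauduchon degree.
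\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geqslant2$, let $b$ be a smooth vector field on $M$, and put $Lu=\Delta u+\langle b,\nabla u\rangle$. There is exactly one probability measure $\m$ with smooth positive density such that $\int Lf\,d\m=0$ for all smooth $f$. For $b=0$ it is the normalized volume. We are concerned with the \textbf{Kazdan--Warner equations}
\begin{equation}\label{KW}\tag{KW$_c$}
Lu+h(x)e^u=c,\qquad x\in M,
\end{equation}
indexed by a \textbf{negative} constant $c$. The coefficient $h\in C^\infty(M)$ satisfies
\begin{itemize}
\item[(H1)] (Positivity somewhere) $\max_M h>0$;
\item[(H2)] (Negative mean) $\int h\,d\m<0$.
\end{itemize}
The second assumption is necessary for solvability. The first makes the equation non-monotone in $u$. Nothing is assumed about the zero set of $h$. Unless stated otherwise, integrals are taken over $M$ with respect to $\m$.

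\subsection{Summary of related work}

For $n=2$ and $b=0$, equation \eqref{KW} prescribes the Gaussian curvature in a conformal class of negative Euler characteristic. Kazdan and Warner \cite{KW74} studied it for $b=0$ in all dimensions. Under (H1)--(H2) they found $c_0\in(-\infty,0)$ such that \eqref{KW} is solvable for $c_0<c<0$ and is not solvable for $c<c_0$. This leaves the question:
\begin{center}
\emph{Is the equation solvable at $c=c_0$?}
\end{center}
Chen and Li \cite{CL} proved that it is when $n=2$. For the related family $h_0+t$ on surfaces, the endpoint and a second solution were obtained by Ding and Liu \cite{DL}; see also \cite{BGS,Ma}. Ge \cite{Ge} answered the question on finite graphs. In higher dimensions the equation, with a drift, prescribes the \textbf{Chern scalar curvature} of a Hermitian manifold \cite{ACS,Yu1}. In that setting Yu \cite{Yu2} proved solvability at $c_0$ on compact K\"ahler surfaces, where $n=4$. To our knowledge this is the best earlier result. We know of no answer for $n\geqslant5$, and of no counterexample in any dimension.

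The dimension $10$ is familiar from the \textbf{Gelfand problem} $-\Delta u=\lambda e^u$ with Dirichlet data. Its extremal solution is bounded for $n\leqslant9$ \cite{CR} and is singular in the ball for $n\geqslant10$ \cite{JL}. Several of our steps have models in that theory: the test functions $e^{\beta u}$ of Crandall and Rabinowitz \cite{CR}, the treatment of a drift by Cowan and Ghoussoub \cite{CG}, the principle of Brezis and V\'azquez that a stable singular solution is extremal \cite{BV}, the results on weak solutions in \cite{BCMR,Mar}, the partial regularity theorem of Wang \cite{W}, and the perturbation of singular solutions by D\'avila and Dupaigne \cite{DD}. That theory relies on a positive, increasing and convex nonlinearity. The function $u\mapsto h(x)e^u$ has none of these properties where $h<0$.

The idea that replaces them is taken from Jin, Yan and Zhao \cite{JYZ}. For the equation $\lambda(x)u+H(x,d_xu)=c$ with $\lambda$ changing sign, they showed that a stable solution exists exactly above a critical value. In \cite[Section 4.1]{JYZ} they use the \textbf{logarithm of the gap} between the solution and a strict subsolution as a test function. By convexity it corrects $\lambda$ to a positive function, and the resulting inequality is integrated against invariant measures. The same mechanism is available for \eqref{KW} in the variable $e^{-u}$. We use the gap three times: to obtain a stability inequality, to prove uniqueness of the weak solution at $c_0$, and to exclude smooth solutions when $n\geqslant10$.

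\subsection{Preliminary definitions and observations}

Let $X=b-\nabla\ln m$, where $m$ is the density of $\m$, and let $\Lambda=\frac14\|X\|_\infty^2$. Then
\begin{equation}\label{parts}
\int f\,Lu=\int\big(f\langle X,\nabla u\rangle-\langle\nabla f,\nabla u\rangle\big),\qquad \int\langle X,\nabla f\rangle=0 .
\end{equation}
We write
\[
F[u]=Lu+he^u,\qquad J_u=-L-he^u,
\]
and denote by $\lambda_1(u)$ the principal eigenvalue of $J_u$ (see Appendix \ref{appA}). With $v=e^{-u}$,
\begin{equation}\label{HJ}
v\,(F[u]-c)=-Lv+\frac{|\nabla v|^2}{v}-cv+h .
\end{equation}
This substitution is already used in \cite{KW74}. It turns \eqref{KW} into a viscous Hamilton--Jacobi equation whose Hamiltonian is jointly convex in $(v,\nabla v)$, whatever the sign of $h$.

\begin{definition}
A \textbf{weak solution} of \eqref{KW} is a function $u\in H^1(M)$ with $e^u\in L^1(M)$ that satisfies the equation in the sense of distributions. A \textbf{stable solution} is a smooth solution with $\lambda_1(u)>0$. The \textbf{critical value} is
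\[
c_0=c_0(h):=\inf_{w\in C^2(M)}\ \max_M F[w].
\]
\end{definition}

Bounded weak solutions are smooth, and there is clearly no smooth solution for $c<c_0$. The first observation is due to Kazdan and Warner when $b=0$. It shows that $c_0$ is their constant.

\begin{proposition}\label{prop1}
Let $h\in C^\infty(M)$.
\begin{itemize}
\item[(1)] $c_0<0$ if and only if {\rm(H2)} holds. If {\rm(H1)} holds, then $c_0>-\infty$.
\item[(2)] For $c_0<c<0$, equation \eqref{KW} has a smallest smooth solution $u_c$. Moreover $u_c<w$ for every $w\in C^2(M)$ with $F[w]<c$.
\end{itemize}
\end{proposition}

The second observation is the counterpart of \cite[Theorem A]{JYZ}. For $b=0$, the inequality in it is the usual second variation inequality.

\begin{proposition}\label{prop2}
Let $h\in C^\infty(M)$ and $c<0$. Equation \eqref{KW} has a stable solution if and only if $c>c_0$. In that case $u_c$ is the only one, and
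\begin{equation}\label{stab}
\int he^{u_c}\xi^2\leqslant\int\big(|\nabla\xi|^2+\Lambda\xi^2\big)\qquad\text{for all }\xi\in H^1(M).
\end{equation}
\end{proposition}

By Proposition \ref{prop1}, $u_c$ increases as $c$ decreases. Under (H1)--(H2) we may therefore define
\[
u^*(x):=\lim_{c\downarrow c_0}u_c(x)\in(-\infty,+\infty].
\]
The \textbf{singular set} $\cS$ is the closed set of points in no neighborhood of which $u^*$ is bounded. By elliptic estimates, $u^*$ is a smooth solution of (KW$_{c_0}$) on $M\setminus\cS$.

\subsection{Statement of the main results}

The results fall into two groups.
\begin{itemize}
\item[(1)] Theorems A--C describe the critical equation for an arbitrary $h$ satisfying (H1)--(H2).
\item[(2)] Theorem D shows that Theorems A and C are optimal on every manifold.
\end{itemize}
For $c<0$, let $\cP_c$ be the set of all smooth coefficients $h$ for which \eqref{KW} has a smooth solution.

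\begin{TheoremX}\label{thmA}
Assume $n\leqslant9$.
\begin{itemize}
\item[(A1)] $u^*$ is smooth, and it is the only solution of {\rm(KW$_{c_0}$)}.
\item[(A2)] For all $c>c_0$ close enough to $c_0$, equation \eqref{KW} has at least two smooth solutions.
\item[(A3)] For every $c<0$, the set $\cP_c\cup\{0\}$ is closed in $C^\infty(M)$ with respect to uniform convergence.
\end{itemize}
\end{TheoremX}

For weak solutions the answer does not depend on the dimension.

\begin{TheoremX}\label{thmB}
For every $n\geqslant2$, the function $u^*$ is the unique weak solution of {\rm(KW$_{c_0}$)}, and $e^{\beta u^*}\in H^1(M)$ for $0<\beta<2$. For $c<c_0$ there is no weak solution.
\end{TheoremX}

\begin{TheoremX}\label{thmC}
If $n\geqslant10$, the Hausdorff dimension of $\cS$ is at most $n-10$.
\end{TheoremX}

The last theorem answers the question in the negative from dimension $10$ on. It also shows that a generic choice of $h$ does not help.

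\begin{TheoremX}\label{thmD}
Assume $n\geqslant10$. Let $(M,g)$, $b$ and $c<0$ be arbitrary.
\begin{itemize}
\item[(D1)] For every nonempty closed embedded submanifold $\Sigma$ of codimension at least $10$, there is $h\in C^\infty(M)$ satisfying {\rm(H1)--(H2)} with $c_0(h)=c$ and $\cS=\Sigma$. For this $h$, equation {\rm(KW$_{c_0}$)} has no bounded solution.
\item[(D2)] If $\Sigma$ is a point, $h$ can be chosen with the following property. For every smooth $\tilde h$ close enough to $h$ in $C^2(M)$, the singular set is a single point, and the equation has no bounded solution at the critical value $c_0(\tilde h)$.
\end{itemize}
\end{TheoremX}

Because a drift is allowed, no K\"ahler or balanced condition is needed in the geometric consequence.

\begin{CorollaryX}\label{cor}
Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $N$ and negative Gauduchon degree. Let $\cP$ be the set of Chern scalar curvatures of the metrics conformal to $\omega$. Then $\cP\cup\{0\}$ is closed in $C^\infty(M)$ if and only if $N\leqslant4$.
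\end{CorollaryX}

\begin{remark}
The same threshold governs the family of Ding and Liu. Fix $c<0$, and for a nonconstant smooth $h_0$ let $t^*=\sup\{t:h_0+t\in\cP_c\}$. If $n\leqslant9$, then $h_0+t^*\in\cP_c$ by {\rm(A3)}. If $n\geqslant10$, this fails for some $h_0$; see Appendix \ref{appB}.
\end{remark}

\subsection{Organization of the paper}

Section 2 contains the identity for the gap and the proofs of Propositions \ref{prop1} and \ref{prop2}. Section 3 derives integral estimates for stable solutions and proves Theorems A and B. Theorems C and D are proved in Sections 4 and 5. Appendix \ref{appA} states the linear theory that we quote, and Appendix \ref{appB} proves Corollary \ref{cor}.

\section{Proof of the preliminary observations}

If $w$ is a weak solution, then $Lw\in L^1$. By approximation, \eqref{parts} then holds with $u=w$ for all $f\in H^1\cap L^\infty$.

\subsection{Proof of Proposition \ref{prop1}}

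\begin{lemma}\label{lower}
Let $c<0$. Let $w$ be a weak solution of \eqref{KW}, or a $C^2$ function with $F[w]\leqslant c$. Then $w\geqslant A_c:=\ln(|c|/\|h\|_\infty)$.
\end{lemma}

\begin{proof}
Integration of $F[w]\leqslant c$ shows that $h\not\equiv0$. Let $f=\min\{(A_c-w)_+,1\}$. This is a nonincreasing function of $w$, so \eqref{parts} gives $\int fLw\geqslant0$. On $\{f>0\}$ we have $Lw\leqslant c+\|h\|_\infty e^w<0$. Hence $f=0$ almost everywhere.
\end{proof}

\noindent\textit{Proof of (1).} Suppose $F[w]\leqslant c<0$ and put $\psi=e^{-w}$. By \eqref{HJ},
\[
-L\psi+|c|\psi+h\leqslant0 .
\]
Integration gives (H2). Moreover $\zeta=|c|\psi+h$ satisfies $-L\zeta+|c|\zeta\leqslant-Lh$. At a maximum point of $\zeta$ we obtain $|c|\max h<|c|\max\zeta\leqslant\|Lh\|_\infty$. Under (H1) this bounds $|c|$, so $c_0>-\infty$.

Conversely, assume $\bar h:=\int h<0$ and solve $Lf=\bar h-h$. For small $\eps>0$,
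\[
F[\eps f+\ln\eps]=\eps\big(\bar h+h(e^{\eps f}-1)\big)<0 .
\]
Hence $c_0<0$.\qed

\medskip
\noindent\textit{Proof of (2).} The constant $A_c$ satisfies $F[A_c]\geqslant c$, so it is a lower solution. Upper solutions, that is, $C^2$ functions with $F[w]\leqslant c$, exist because $c>c_0$. They all lie above $A_c$ by Lemma \ref{lower}. Monotone iteration from $A_c$ gives the smallest solution in the order interval $[A_c,w]$. This solution does not depend on $w$, since one iteration can be run below any two given upper solutions. Call it $u_c$. If $F[w]<c$ and $w-u_c$ vanished at some point, then $0\leqslant L(w-u_c)=F[w]-c<0$ there. Hence $u_c<w$.\qed

\subsection{Proof of Proposition \ref{prop2}}

If $v=e^{-u}$ and $\psi=e^{-w}$, the relative gap $(v-\psi)/v$ equals $1-e^{u-w}$. The convexity in \eqref{HJ} takes the following exact form.

\begin{lemma}\label{gap}
For functions $u,w$ of class $C^2$ on an open set,
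\begin{equation}\label{key}
J_u\big(1-e^{u-w}\big)=e^{u-w}\Big(F[u]-F[w]+|\nabla(u-w)|^2\Big).
\end{equation}
The identity holds on $M$ in the sense of distributions if $u$ is smooth and $w$ is a weak solution.
\end{lemma}

\begin{proof}
We have
\[
-L(1-e^{u-w})=e^{u-w}\big(F[u]-F[w]+h(e^w-e^u)+|\nabla(u-w)|^2\big),
\]
and $e^{u-w}h(e^w-e^u)=he^u(1-e^{u-w})$. If $w$ is a weak solution, then $e^{-w}\in H^1\cap L^\infty$ by Lemma \ref{lower}. The chain rule is then justified by testing its equation with smooth multiples of $e^{-w}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $u$ be a smooth solution and $\varphi>0$ the principal eigenfunction of $J_u$. Then
\begin{equation}\label{pert}
F[u+t\varphi]=c-t\lambda_1(u)\varphi+O(t^2).
\end{equation}
So $\lambda_1(u)\neq0$ implies $c>c_0$.

Conversely, let $c_0<c'<c$, $u=u_c$ and $w=u_{c'}$. Then $u<w$, and we can define
\[
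G=\ln\big(1-e^{u-w}\big).
\]
By \eqref{key}, $J_ue^G>0$. Hence $u$ is stable, and
\[
-he^u-LG-|\nabla G|^2\geqslant\frac{c-c'}{e^{w-u}-1}>0 .
\]
Multiply by $\xi^2$ and integrate against the invariant measure $\m$. By \eqref{parts},
\[
\int he^u\xi^2\leqslant\int\Big(\langle2\nabla\xi-\xi X,\xi\nabla G\rangle-\xi^2|\nabla G|^2\Big)\leqslant\int\big|\nabla\xi-\tfrac12\xi X\big|^2 .
\]
Since $\int\xi\langle X,\nabla\xi\rangle=0$, this gives \eqref{stab}.

Finally, let $\tilde u$ be any stable solution of \eqref{KW}. By \eqref{key}, $J_{\tilde u}(1-e^{\tilde u-u_c})\geqslant0$. The maximum principle gives $\tilde u\leqslant u_c$, so $\tilde u=u_c$.
\end{proof}

We record one more consequence of the identity.

\begin{lemma}\label{rigid}
Let $u$ be a smooth solution of {\rm(KW$_{c_0}$)}. Then $\lambda_1(u)=0$. If $w$ is a weak solution of {\rm(KW$_{c'}$)} with $c'\leqslant c_0$, then $c'=c_0$ and $w=u$.
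\end{lemma}

\begin{proof}
The first claim follows from \eqref{pert}. Integrating \eqref{key} against the positive adjoint eigenfunction $\varphi^*$ gives
\[
0=\int\varphi^*e^{u-w}\big(c_0-c'+|\nabla(u-w)|^2\big).
\]
Thus $c'=c_0$ and $u-w$ is constant. The two equations then give $h(e^u-e^w)=0$, so $u=w$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

In this section and the next we fix $K\geqslant1$ and an open ball $B_0\subset M$, and consider pairs $(h,c)$ with
\begin{equation}\label{data}
-K\leqslant c\leqslant-K^{-1},\qquad\|h\|_\infty\leqslant K,\qquad h\leqslant-K^{-1}\ \text{ on }B_0 .
\end{equation}
For a given $h$ satisfying (H1)--(H2), one choice of $K$ and $B_0$ serves all $c\in(c_0,c_0/2]$. Constants $C$ depend only on $M,g,b,K,B_0$ and the exponents involved. By Lemma \ref{lower}, every solution satisfies
\begin{equation}\label{basic}
e^u\geqslant K^{-2},\qquad |Lu|\leqslant2Ke^u .
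\end{equation}
Put $\varkappa=n/(n-2)$ if $n\geqslant3$ and $\varkappa=2$ if $n=2$, so that $H^1\subset L^{2\varkappa}$.

\subsection{Integral estimates for stable solutions}

We use the test functions of \cite{CR}. There they serve to estimate the nonlinear term, which in our case has no sign and may vanish on an arbitrary closed set. We eliminate that term and keep the gradient term instead.

\begin{lemma}\label{est}
Assume \eqref{data}, and let $u$ be a stable solution. For $0<\beta<2$,
\begin{equation}\label{cacc}
\int\eta^2|\nabla e^{\beta u}|^2\leqslant C\int e^{2\beta u}\big(\eta^2+|\nabla\eta|^2\big)\qquad\text{for all }\eta\in H^1(M),
\end{equation}
and $\|e^{\beta u}\|_{H^1}\leqslant C$. In particular $\|e^u\|_{L^p}\leqslant C$ for $p<4\varkappa$.
\end{lemma}

\begin{proof}
Put $\xi=e^{\beta u}$ and multiply the equation by $\xi^2\eta^2$. By \eqref{parts},
\[
\int he^u\xi^2\eta^2=\int\Big(c\,\xi^2\eta^2+\frac2\beta\eta^2|\nabla\xi|^2+\frac2\beta\xi\eta\langle\nabla\xi,\nabla\eta\rangle+\frac1\beta\xi^2\eta\langle X,\nabla\eta\rangle\Big).
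\]
We bound the left side by \eqref{stab}, applied to $\xi\eta$, and obtain
\[
\Big(\frac2\beta-1\Big)\int\eta^2|\nabla\xi|^2\leqslant\int\xi^2\Big((\Lambda+K)\eta^2+|\nabla\eta|^2-\frac1\beta\eta\langle X,\nabla\eta\rangle\Big)+\Big(2-\frac2\beta\Big)\int\xi\eta\langle\nabla\xi,\nabla\eta\rangle .
\]
Young's inequality gives \eqref{cacc}. The choice $\eta=1$ gives
\begin{equation}\label{global}
\int|\nabla\xi|^2\leqslant\frac{\beta(\Lambda+K)}{2-\beta}\int\xi^2 .
\end{equation}

Next choose $0\leqslant\chi\in C_c^\infty(B_0)$ equal to $1$ on a smaller ball $B_1$. At a maximum point of $\chi^2e^u$,
\[
0\geqslant\chi^2L(u+2\ln\chi)=c\chi^2-h\chi^2e^u+2\chi L\chi-2|\nabla\chi|^2 .
\]
Since $-h\geqslant K^{-1}$ there, we get $\chi^2e^u\leqslant C$. Thus $u\leqslant C$ on $B_1$.

The Poincar\'e inequality reads $\int\xi^2\leqslant C_1\int|\nabla\xi|^2+C_1\int_{B_1}\xi^2$. For a small fixed $\beta=\beta_0$, \eqref{global} lets us absorb the gradient term, and so $\int e^{2\beta_0u}\leqslant C$. For any $\beta<2$, a bound on $\int e^{2\beta u}$ gives a bound on $\|e^{\beta u}\|_{H^1}$ by \eqref{global}, and hence a bound on $\int e^{2\varkappa\beta u}$. Together with H\"older's inequality, finitely many such steps reach every $\beta<2$.
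\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

For $n\leqslant9$ we have $4\varkappa>n/2$. Fix $p\in(n/2,4\varkappa)$. By \eqref{basic} and Lemma \ref{est}, both $u$ and $Lu$ are bounded in $L^p$. Hence every stable solution satisfies
\begin{equation}\label{W2p}
\|u\|_{W^{2,p}}\leqslant C ,
\end{equation}
and $W^{2,p}(M)$ embeds compactly in $C(M)$.

\medskip
\noindent\textit{Proof of (A1).} By \eqref{W2p}, $u^*$ is bounded, so it is a smooth solution. Uniqueness follows from Lemma \ref{rigid}.

\medskip
\noindent\textit{Proof of (A2).} Consider the map $(u,c)\mapsto F[u]-c$ from $C^{2,\alpha}\times\R$ to $C^{0,\alpha}$. Its derivative at $(u^*,c_0)$ is $(z,t)\mapsto-J_{u^*}z-t$. Since $\lambda_1(u^*)=0$, the range of $J_{u^*}$ is $\{f:\int f\varphi^*=0\}$, which does not contain $1$. So the derivative is onto, and its kernel is spanned by $(\varphi,0)$. Near $(u^*,c_0)$ the solutions therefore form an embedded curve $(u(s),c(s))$, passing through this point at $s=0$. By Lemma \ref{rigid}, $c(s)>c_0$ for $s\neq0$. Each half of the curve thus takes all values of $c$ slightly above $c_0$.

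\medskip
\noindent\textit{Proof of (A3).} Let $h_j\in\cP_c$ converge uniformly to a smooth $h\not\equiv0$. Then $c_0(h_j)\leqslant c$, so $\int h_j<0$ by Proposition \ref{prop1}. Hence $\int h\leqslant0$, and $h$ is negative somewhere. For large $j$ the pairs $(h_j,c+1/j)$ satisfy \eqref{data} with the same $K$ and $B_0$. They have stable solutions by Proposition \ref{prop2}. By \eqref{W2p}, a subsequence converges uniformly to a solution for the pair $(h,c)$.\qed

\subsection{Proof of Theorem \ref{thmB}}

By Lemma \ref{est} and \eqref{basic}, the functions $e^{\beta u_c}$ and $u_c$ stay bounded in $H^1$ as $c\downarrow c_0$. By monotone convergence, $e^{u_c}\to e^{u^*}$ in $L^1$. Hence $u^*$ is a weak solution of (KW$_{c_0}$), and $e^{\beta u^*}\in H^1$ for $0<\beta<2$.

Let $w$ be a weak solution of (KW$_{c'}$) with $c'\leqslant c_0$. It remains to prove $w=u^*$, which also forces $c'=c_0$. Let $c\in(c_0,c_0/2]$ and $u=u_c$. By Lemma \ref{gap},
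\begin{equation}\label{super}
J_u(1-e^{u-w})\geqslant0 .
\end{equation}
As $u$ is stable, the maximum principle gives $u\leqslant w$. Thus $u^*\leqslant w$. Suppose that $w\neq u^*$. Then there are $\delta>0$ and a set $Z$ of positive measure, both independent of $c$, such that the gap $\zeta=e^{-u}-e^{-w}$ satisfies
\[
0\leqslant\zeta\leqslant K^2\ \text{ on }M,\qquad\zeta\geqslant\delta\ \text{ on }Z .
\]
We shall bound $\ln\zeta$ from below on all of $M$. Constants may now depend on $\delta$ and $Z$, but not on $c$.

\medskip
\noindent\textbf{Step 1: a weighted Sobolev inequality.} Let $d\mu=e^{2u}d\m$. By \eqref{basic}, the Sobolev inequality and \eqref{cacc} with $\beta=1$,
\begin{equation}\label{sob}
\Big(\int|\eta|^{2\varkappa}d\mu\Big)^{1/\varkappa}\leqslant C\|e^u\eta\|_{L^{2\varkappa}(\m)}^2\leqslant C\|e^u\eta\|_{H^1}^2\leqslant C\int\big(\eta^2+|\nabla\eta|^2\big)\,d\mu .
\end{equation}

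\noindent\textbf{Step 2: the logarithm of the gap.} The operator $\Delta_\mu=L+\langle2\nabla u-X,\nabla\,\cdot\,\rangle$ is the weighted Laplacian of $\mu$. Since $1-e^{u-w}=e^u\zeta$, inequality \eqref{super} reads
\[
\Delta_\mu\zeta+\langle X,\nabla\zeta\rangle\leqslant\big(|c|-|\nabla u|^2\big)\zeta\leqslant K\zeta .
\]
For $0<\eps<1$ put
\[
f=1+\ln(K^2+1)-\ln(\zeta+\eps).
\]
Then $f\in H^1\cap L^\infty$, $f\geqslant1$, and $f\leqslant C$ on $Z$. In the weak sense,
\begin{equation}\label{logeq}
\Delta_\mu f\geqslant|\nabla f|^2-\langle X,\nabla f\rangle-K\geqslant\tfrac12|\nabla f|^2-C .
\end{equation}
Integration against $\mu$ gives $\int|\nabla f|^2d\mu\leqslant C\mu(M)\leqslant C$. Since $\m\leqslant K^4\mu$ and $f\leqslant C$ on $Z$, the Poincar\'e inequality gives $\|f\|_{L^2(\m)}\leqslant C$. By Lemma \ref{est} with $p=4$,
\begin{equation}\label{L1}
\int f\,d\mu\leqslant\|f\|_{L^2(\m)}\|e^{2u}\|_{L^2(\m)}\leqslant C .
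\end{equation}

\noindent\textbf{Step 3: Moser iteration.} Test \eqref{logeq} with $f^{2q-1}$, where $q\geqslant1$. This gives $\int|\nabla f^q|^2d\mu\leqslant Cq\int f^{2q}d\mu$, with $C$ independent of $q$. By \eqref{sob},
\[
\|f\|_{L^{2q\varkappa}(\mu)}\leqslant(Cq)^{1/(2q)}\|f\|_{L^{2q}(\mu)} .
\]
Taking $q=1,\varkappa,\varkappa^2,\dots$, we obtain $\|f\|_\infty^2\leqslant C\int f^2d\mu\leqslant C\|f\|_\infty\int f\,d\mu$. So $\|f\|_\infty\leqslant C$ by \eqref{L1}.

Letting $\eps\to0$, we find $e^{-u_c}\geqslant\zeta\geqslant1/C$. Thus $u^*$ is bounded, and hence smooth. Lemma \ref{rigid} now gives $w=u^*$, a contradiction.\qed

\section{Proof of Theorem \ref{thmC}}

We follow the scheme of Wang \cite{W}. The argument below uses only \eqref{basic} and Lemma \ref{est}, so the sign of $h$ plays no role. Let $n\geqslant10$, let $r_0$ be as in Appendix \ref{green}, and set
\[
E(x,r)=r^{2-n}\int_{B_r(x)}e^u .
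\]

\subsection{A smallness criterion}

\begin{lemma}\label{epsreg}
Assume \eqref{data}. There is $\eps_0>0$ such that, for every stable solution $u$ and every $r\leqslant r_0$, the condition $E(x,r)\leqslant\eps_0$ implies $e^{u(x)}\leqslant Cr^{-2}$.
\end{lemma}

\begin{proof}
All balls are centered at $x$, and we write $E=E(x,r)$. Apply \eqref{cacc} and the Sobolev inequality with $2\beta=1,\varkappa,\varkappa^2,\dots$, as long as $2\beta<2$. Use cut-off functions on a finite chain of balls between $B_r$ and $B_{r/2}$. This gives the reverse H\"older inequality
\begin{equation}\label{RH}
\Big(r^{-n}\int_{B_{r/2}}e^{2u}\Big)^{1/2}\leqslant Cr^{-n}\int_{B_r}e^u=Cr^{-2}E .
\end{equation}

Choose $s\in(r/2,r)$ such that the mean of $e^u$ over $\partial B_s$ is at most $Cr^{-2}E$. In $B_s$ write $u=u_1+u_2$, where $Lu_1=0$ and $u_1=u$ on $\partial B_s$. Jensen's inequality for the Poisson kernel gives
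\begin{equation}\label{u1}
e^{u_1}\leqslant Cr^{-2}E\quad\text{on }B_{r/4}.
\end{equation}
The bound on the Green function and \eqref{basic} give
\begin{equation}\label{u2}
|u_2(y)|\leqslant C\int_{B_r}d(y,\cdot)^{2-n}e^u\quad\text{for }y\in B_s .
\end{equation}
Integrating \eqref{u2} in $y$, we find $\m(\{u_2>1\})\leqslant Cr^nE$.

Let $0<\theta\leqslant1/4$. In $B_{\theta r}$ we use \eqref{u1} where $u_2\leqslant1$. Where $u_2>1$ we use the Cauchy--Schwarz inequality and \eqref{RH}. The result is
\[
E(x,\theta r)\leqslant C\big(\theta^2+\theta^{2-n}E^{1/2}\big)E .
\]
Fix $\theta$, and then $\eps_0$, so that the right side is at most $E/2$ whenever $E\leqslant\eps_0$. By induction, $E(x,\theta^jr)\leqslant2^{-j}\eps_0$ for all $j\geqslant0$. Splitting the integral in \eqref{u2} into annuli gives $|u_2(x)|\leqslant C\sum_jE(x,\theta^jr)\leqslant C$. Together with \eqref{u1}, this proves the lemma.
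\end{proof}

\subsection{Dimension of the singular set}

Let $x\in\cS$. Then
\begin{equation}\label{dens}
r^{2-n}\int_{B_{2r}(x)}e^{u^*}>\eps_0\qquad\text{for all }r\leqslant r_0 .
\end{equation}
Otherwise, since $u_c\leqslant u^*$, Lemma \ref{epsreg} would bound $u_c$ on $B_r(x)$ uniformly as $c\downarrow c_0$.

Fix $\beta\in(1,2)$. Put $\xi=e^{\beta u^*}\in H^1$ and $\ell=n-2-4\beta>0$, and let $\xi_r$ be the mean of $\xi$ over $B_r(x)$. By \eqref{dens} and Jensen's inequality, $\xi_r\geqslant r^{-2\beta}/C$. Suppose that $\int_{B_r(x)}|\nabla\xi|^2=o(r^\ell)$ as $r\to0$. The Poincar\'e inequality then gives $|\xi_r-\xi_{r/2}|=o(r^{-2\beta})$. Summing over dyadic radii gives $\xi_r=o(r^{-2\beta})$, a contradiction. Hence
\[
\cS\subset\Big\{x:\ \limsup_{r\to0}\ r^{-\ell}\int_{B_r(x)}|\nabla\xi|^2>0\Big\}.
\]
For any integrable function in place of $|\nabla\xi|^2$ and any $0\leqslant\ell<n$, such a set is $\mathcal H^\ell$-null \cite[Section 2.4.3]{EG}. Letting $\beta\to2$ gives $\dim_{\mathcal H}\cS\leqslant n-10$.\qed

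\section{Proof of Theorem \ref{thmD}}

We first give a criterion for a singular solution to be $u^*$. We then construct such solutions explicitly. Finally we show that a point singularity survives perturbations of $h$.

\subsection{A criterion for nonexistence}

We use the following maximum principle on $M\setminus\Sigma$, for an operator $P=-L+q$ with continuous $q$.
\begin{itemize}
\item[(MP)] Let $\phi>0$ and $P\phi>0$. If $Pz\leqslant0$ and $\limsup_{x\to\Sigma}z/\phi\leqslant0$, then $z\leqslant0$.
\end{itemize}
Indeed, suppose $z/\phi$ has a positive maximum $t$. Then $t\phi-z\geqslant0$ vanishes at some point, and $P(t\phi-z)\leqslant0$ there. This contradicts the hypotheses.

\begin{lemma}\label{crit}
Let $h\in C^\infty(M)$ satisfy {\rm(H1)}, let $c<0$, and let $\Sigma$ be a nonempty closed submanifold of positive codimension. Suppose that $U\in C^2(M\setminus\Sigma)$ solves \eqref{KW} on $M\setminus\Sigma$, and that
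\begin{itemize}
\item[(a)] $V=e^{-U}$, extended by zero, belongs to $C^2(M)$, and $\liminf_{x\to\Sigma}|\nabla V|^2/V>0$;
\item[(b)] there is a positive $\phi\in C^2(M\setminus\Sigma)$ with $J_U\phi>0$ and $V\phi\to\infty$ as $x\to\Sigma$.
\end{itemize}
Then {\rm(H2)} holds, $c_0=c$, $u^*=U$ on $M\setminus\Sigma$, and $\cS=\Sigma$. Equation \eqref{KW} has no bounded solution.
\end{lemma}

\begin{proof}
Let $w\in C^2(M\setminus\Sigma)$ be bounded below, with $F[w]\leqslant c$. By \eqref{key}, $z=e^{U-w}-1$ satisfies $J_Uz\leqslant0$. Also $z/\phi\leqslant C/(V\phi)\to0$ at $\Sigma$. So (MP) gives
\begin{equation}\label{below}
U\leqslant w .
\end{equation}
Since $U$ is unbounded, no $w\in C^2(M)$ satisfies $F[w]\leqslant c$. Hence $c_0\geqslant c$, and \eqref{KW} has no bounded solution.

For $t>0$ put $w_t=-\ln(V+t)\in C^2(M)$. Applying \eqref{HJ} to $V+t$ and to $V$, we get
\begin{equation}\label{wt}
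(V+t)\big(F[w_t]-c\big)=t\Big(|c|-\frac{|\nabla V|^2}{V(V+t)}\Big)\qquad\text{on }M\setminus\Sigma .
\end{equation}
By (a), for small $t$ the right side is negative in a fixed neighborhood of $\Sigma$. Outside that neighborhood $V$ has a positive lower bound. Thus $F[w_t]\leqslant c+Ct$ on $M$, and $c_0=c$. Proposition \ref{prop1} gives (H2).

For $c<c'<0$ and small $t$ we have $u_{c'}<w_t<U$. So $u^*\leqslant U$, and $u^*$ is a smooth solution on $M\setminus\Sigma$. Now \eqref{below} with $w=u^*$ gives $u^*=U$ there.
\end{proof}

\subsection{Proof of (D1)}

Let $k\geqslant10$ be the codimension of $\Sigma$, and let $d$ be the distance to $\Sigma$. In a tubular neighborhood, $d^2$ is smooth, $|\nabla d|=1$ and $Ld=(k-1)/d+O(1)$. Write $D=d\,\partial_d$. For functions of $d$ alone,
\begin{equation}\label{radial}
d^2Lf=D^2f+\big(k-2+O(d)\big)Df .
\end{equation}

Let $d_0\in(0,1)$ be small, to be fixed below. Let $\chi$ be a cut-off function equal to $1$ on $\{d\leqslant d_0\}$ and supported in $\{d<2d_0\}$. For $0<\eps\leqslant1$ define
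\[
U=\chi\ln\Big(1+\frac{\eps^2}{d^2}\Big),\qquad V=e^{-U},\qquad h=V(c-LU)=cV+LV-\frac{|\nabla V|^2}{V}.
\]
Then $U$ solves \eqref{KW} off $\Sigma$. On $\{d\leqslant d_0\}$,
\[
V=\frac{d^2}{d^2+\eps^2},\qquad\frac{|\nabla V|^2}{V}=\frac{4\eps^4}{(d^2+\eps^2)^3}.
\]
Both are smooth functions of $d^2$. So $h$ is smooth on all of $M$, it equals $(2k-4)/\eps^2>0$ on $\Sigma$, and condition (a) holds.

For condition (b), put
\[
\nu=\frac1n,\qquad s=\frac\nu2,\qquad\Gamma=2U-V^s,\qquad\phi=e^\Gamma .
\]
Then $\phi$ is comparable to $d^{-4}$, so $V\phi\to\infty$ at $\Sigma$. Since $he^U=c-LU$,
\begin{equation}\label{Jphi}
\frac{J_U\phi}{\phi}=|c|-L(\Gamma-U)-|\nabla\Gamma|^2 .
\end{equation}
On $\{0<d\leqslant d_0\}$ write $\sigma=1-V$. Then $DV=2\sigma V$, and
\begin{gather*}
D(\Gamma-U)=-2\sigma(1+sV^s),\qquad D\Gamma=-2\sigma(2+sV^s),\\
D^2(\Gamma-U)=4\sigma V(1+sV^s)-4s^2\sigma^2V^s .
\end{gather*}
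We insert these in \eqref{radial} and \eqref{Jphi}, and use $k-2\geqslant8$:
\begin{align*}
\frac{d^2}{4\sigma}\Big(\frac{J_U\phi}{\phi}-|c|\Big)
&\geqslant(4-V)(1+sV^s)+s^2\sigma V^s-\sigma(2+sV^s)^2-Cd\\
&=3V(1+sV^s)+s^2\sigma V^s(1-V^s)-Cd\ \geqslant\ \kappa V^s-Cd .
\end{align*}
Here $\kappa=\min_{0\leqslant t\leqslant1}\big[3t^{1-s}+s^2(1-t)(1-t^s)\big]>0$, and $C$ is independent of $\eps$ and $d_0$. We have $V^s\geqslant d^\nu/2$ and $\nu<1$. So we can fix $d_0$, independently of $\eps$, such that
\[
J_U\phi\geqslant\big(|c|+\kappa\sigma d^{\nu-2}\big)\phi\qquad\text{on }\{0<d\leqslant d_0\}.
\]
On $\{d\geqslant d_0\}$ we have $U\to0$ in $C^2$ as $\eps\to0$, so \eqref{Jphi} tends uniformly to $|c|$. Fix $\eps$ small. Then for some $\delta>0$,
\begin{equation}\label{strict}
J_U\phi\geqslant\delta\,d^{\nu-2}\phi\qquad\text{on }M\setminus\Sigma .
\end{equation}
Lemma \ref{crit} now proves (D1).\qed

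\subsection{Proof of (D2)}

Let $\Sigma=\{x_0\}$, and keep $U,V,h,\Gamma,\phi,\nu$ as above. Let $r$ be a smooth positive function on $M\setminus\{x_0\}$ that equals $d$ near $x_0$. We use the weighted H\"older spaces $C^{l,\alpha}_\gamma$ of Appendix \ref{weighted}. As in \cite{DD}, the position of the singularity and the parameter are treated as unknowns. The next lemma explains why $n+1$ unknowns are needed.

\begin{lemma}\label{index}
The operator $J_U:C^{2,\alpha}_\nu\to C^{0,\alpha}_{\nu-2}$ is Fredholm of index $-(n+1)$.
\end{lemma}

\begin{proof}
Near $x_0$, the function $r^2he^U=(r^2+\eps^2)h$ is smooth and equals $2n-4+O(r)$. So Theorem \ref{LM} applies to $P_\tau=J_U+\tau r^{-2}$, with
\[
\Pi(\gamma)=\gamma(\gamma+n-2)+2n-4-\tau .
\]
The first eigenvalues of $-\Delta$ on $S^{n-1}$ are $0$, $n-1$ and $2n$. The first two have multiplicities $1$ and $n$. For small $\tau\geqslant0$ we have $n-1<\Pi(\nu)<2n$. Hence $P_\tau$ is Fredholm at the weight $\nu$, with an index independent of such $\tau$.

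Fix a small $\tau>0$. Then $\Pi(-4)=20-2n-\tau<0$. As $\Pi$ is convex, on $[-4,\nu]$ it takes each of the values $0$ and $n-1$ exactly once, and it takes no other eigenvalue. So the index at the weight $\nu$ equals the index at the weight $-4$ minus $n+1$. It remains to see that $P_\tau$ is invertible at the weight $-4$.

By \eqref{strict}, $P_\tau\phi\geqslant\tau r^{-2}\phi$. Given $f\in C^{0,\alpha}_{-6}$, solve $P_\tau z=f$ on $M\setminus B_\rho(x_0)$ with zero boundary values. The maximum principle gives $|z|\leqslant C\phi\leqslant Cr^{-4}$, uniformly in $\rho$. Letting $\rho\to0$ and using Schauder estimates, we obtain surjectivity.

Since $|\nabla\Gamma|\leqslant C/r$, we have $P_\tau(r^{-a}\phi)\geqslant(\tau-Ca)r^{-2-a}\phi>0$ for small $a>0$. Injectivity follows from (MP) with this barrier.
\end{proof}

\noindent\textbf{Step 1: moving the singular point.} For $y$ near $x_0$, choose diffeomorphisms $\Phi_y$ of $M$, depending smoothly on $y$, such that $\Phi_{x_0}=\mathrm{id}$ and
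\[
\Phi_y=\exp_y\circ\,T_y\circ\exp_{x_0}^{-1}\quad\text{on a fixed ball around }x_0 .
\]
Here $T_y$ is parallel transport from $x_0$ to $y$ along the short geodesic. Let $g_y$ and $L_y$ be the pull-backs of $g$ and $L$ by $\Phi_y$. Near $x_0$, the function $r$ is also the $g_y$-distance to $x_0$. As in the proof of (D1), it follows that
\[
h_y:=V(c-L_yU)
\]
is smooth jointly in $(y,x)$, and that $h_y(x_0)=h(x_0)$.

For $\tilde h$ near $h$ put $a_y=\dfrac{h(x_0)}{\tilde h(y)}\,\tilde h\circ\Phi_y$. We look for a solution of $L\tilde U+\tilde he^{\tilde U}=\tilde c$ on $M\setminus\{y\}$ of the form
\[
\tilde U=(U+z)\circ\Phi_y^{-1}+\ln\frac{h(x_0)}{\tilde h(y)},\qquad z\in C^{2,\alpha}_\nu .
\]
After composition with $\Phi_y$, the equation becomes
\[
\mathcal N(z,y,\tilde c;\tilde h):=L_yz+e^Ua_y(e^z-1)+e^U(a_y-h_y)+c-\tilde c=0 .
\]
The function $a_y-h_y$ vanishes at $x_0$, and $C^1$ functions vanishing at $x_0$ embed continuously in $C^{0,\alpha}_\nu$. Hence $\mathcal N$ takes values in $C^{0,\alpha}_{\nu-2}$. The map $\mathcal N$ and its derivative in $(z,y,\tilde c)$ are continuous when $\tilde h$ is given the $C^2$ topology. Also $\mathcal N(0,x_0,c;h)=0$.

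\medskip
\noindent\textbf{Step 2: the derivative is invertible.} For $p\in T_{x_0}M$, let $\zeta_p$ be the derivative of $y\mapsto U\circ\Phi_y^{-1}-\ln h(y)$ at $x_0$ in the direction $p$. It is linear in $p$, and in normal coordinates
\[
\zeta_p(x)=\frac{2\langle x,p\rangle}{|x|^2}+O(1).
\]
Since $F[U]-c$ vanishes identically off $x_0$, the derivative of $\mathcal N$ at $(0,x_0,c;h)$ is
\[
(z,p,t)\longmapsto-J_U(z+\zeta_p)-t .
\]
By Lemma \ref{index} it is Fredholm of index zero, so it suffices to prove injectivity.

Let $w=z+\zeta_p$ satisfy $J_Uw=-t$. Changing all signs if necessary, assume $t\leqslant0$. Since $w=O(r^{-1})=o(\phi)$, (MP) gives $w\geqslant0$. The expansion of $\zeta_p$ then forces $p=0$. Thus $w=z$ tends to $0$ at $x_0$.

Choose a small ball $B$ around $x_0$ in which $h>0$ and $L(r^{-1})<0$. In $B\setminus\{x_0\}$ we have $Lw=t-he^Uw\leqslant0$. For every $a>0$, the function $w+ar^{-1}$ therefore attains its minimum on $\partial B$. Letting $a\to0$, we get $w\geqslant\min_{\partial B}w$ in $B\setminus\{x_0\}$. So $w$ vanishes somewhere on $\partial B$. By the strong maximum principle $w\equiv0$, and then $t=0$.

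\medskip
\noindent\textbf{Step 3: conclusion.} For $\tilde h$ close to $h$ in $C^2$, the implicit function theorem gives a zero $(z,y,\tilde c)$ of $\mathcal N$. It tends to $(0,x_0,c)$ as $\tilde h\to h$. In particular $\tilde c<0$ and $\tilde h(y)>0$. We check the hypotheses of Lemma \ref{crit} for $\tilde U$ and $\Sigma=\{y\}$.

The derivatives of $V(e^{-z}-1)$ of order $j\leqslant2$ are $O(r^{2+\nu-j})$. So $Ve^{-z}$ has property (a), and therefore so does $e^{-\tilde U}$.

For (b), take $\tilde\phi=\phi\circ\Phi_y^{-1}$, and let $\tilde J=-L-\tilde he^{\tilde U}$. As in \eqref{Jphi},
\[
\frac{\tilde J\tilde\phi}{\tilde\phi}\circ\Phi_y=|\tilde c|+L_yz-L_y(\Gamma-U)-|\nabla\Gamma|_{g_y}^2 .
\]
Near $x_0$, the functions $U$ and $\Gamma$ depend only on $r$, with first derivatives $O(1/r)$, and $|\nabla r|_{g_y}=1$. Moreover $|L_yr-Lr|\leqslant C\,d(y,x_0)$, because $L_y(r^2)$ is smooth in $(y,x)$ and equals $2n$ at $x=x_0$. So the right side differs from \eqref{Jphi} by at most
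\[
C\big(|\tilde c-c|+\|z\|_{C^{2,\alpha}_\nu}+d(y,x_0)\big)\,r^{\nu-2}.
\]
By \eqref{strict}, it is positive when $\tilde h$ is close enough to $h$. Lemma \ref{crit} gives $c_0(\tilde h)=\tilde c$ and $\cS=\{y\}$, and it excludes bounded solutions at $\tilde c$.\qed

\appendix
\section{Preliminaries}\label{appA}

This appendix states the standard linear results used above.

\subsection{The principal eigenvalue}

Let $P=-L+q$ with $q\in C^\infty(M)$, and let $P^*$ be its adjoint with respect to $\m$. By the Krein--Rutman theorem, $P$ and $P^*$ have a common real eigenvalue $\lambda_1$ with smooth positive eigenfunctions $\varphi$ and $\varphi^*$. Both eigenspaces are one-dimensional. One has $\lambda_1>0$ if and only if $P\phi>0$ for some positive $\phi\in C^2(M)$. In that case $P$ and $P^*$ are invertible, and their inverses preserve positivity. By duality, every $z\in L^1$ with $Pz\geqslant0$ in the sense of distributions is then nonnegative.

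\subsection{Green and Poisson kernels of small balls}\label{green}

Let $n\geqslant3$. There are $r_0,C>0$ with the following properties for every geodesic ball $B_s(x)$ with $s\leqslant r_0$. The Dirichlet Green function of $L$ is at most $C\,d(y,y')^{2-n}$. The Poisson kernel with pole $y$ is a probability density on $\partial B_s(x)$, and it is at most $Cs^{1-n}$ when $y\in B_{s/2}(x)$. The constants are uniform because, after rescaling to the unit ball, the operators are uniformly elliptic, have uniformly smooth coefficients, and have no term of order zero.

\subsection{Elliptic operators on a punctured manifold}\label{weighted}

Let $r$ be as in Section 5.3, and fix $\alpha\in(0,1)$. The metric $r^{-2}g$ on $M\setminus\{x_0\}$ has an asymptotically cylindrical end. Let $C^{l,\alpha}_\gamma$ be the space of functions $f$ such that $r^{-\gamma}f$ has finite $C^{l,\alpha}$ norm in this metric. We need the following case of the Fredholm theory of Maz'ya--Plamenevski\u\i\ \cite{MP} and Lockhart--McOwen \cite{LMc}; see also \cite{Maz}.

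\begin{theorem}\label{LM}
Let $P=-L-r^{-2}q$, where $q\in C^\infty(M)$, and put $\Pi(\gamma)=\gamma(\gamma+n-2)+q(x_0)$. Call $\gamma$ an indicial root if $\Pi(\gamma)$ is an eigenvalue of $-\Delta$ on $S^{n-1}$. Assume $q(x_0)\leqslant(n-2)^2/4$, so that all indicial roots are real.
\begin{itemize}
\item[(1)] If $\gamma$ is not an indicial root, then $P:C^{2,\alpha}_\gamma\to C^{0,\alpha}_{\gamma-2}$ is Fredholm, and its index is locally constant in $\gamma$.
\item[(2)] As $\gamma$ increases through an indicial root $\gamma_*$ with $\Pi'(\gamma_*)\neq0$, the index decreases by the multiplicity of the eigenvalue $\Pi(\gamma_*)$.
\end{itemize}
\end{theorem}

\section{Proof of Corollary \ref{cor}}\label{appB}

Angella, Calamai and Spotti \cite{ACS} proved that a conformal class of negative Gauduchon degree contains a metric of constant negative Chern scalar curvature. We may take $\omega$ to be this metric, with curvature $c<0$. The Chern scalar curvature of $e^u\omega$ is
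\[
e^{-u}(c-Lu),\qquad Lu=N\operatorname{tr}_\omega(i\partial\bar\partial u).
\]
The operator $L$ is real and elliptic, with no term of order zero. So it has the form $\Delta+\langle b,\nabla\,\cdot\,\rangle$, for a constant multiple of the underlying Riemannian metric. Hence $\cP=\cP_c$, with $n=2N$. For $N\leqslant4$ the claim is (A3).

Now let $n\geqslant10$, which covers $N\geqslant5$. Take $h$ from the proof of (D1), so that $h\notin\cP_c\cup\{0\}$. For $a>0$ and $0<t<a/|c|$, identity \eqref{wt} gives
\[
(V+t)\big(Lw_t+(h-a)e^{w_t}-c\big)\leqslant t|c|-a<0 .
\]
Thus $c_0(h-a)<c$, and $h-a\in\cP_c$ by Proposition \ref{prop1}. Letting $a\to0$ shows that $\cP_c\cup\{0\}$ is not closed.\qed

\medskip
For this $h$ and any $a\geqslant0$, a smooth solution with coefficient $h+a$ would satisfy $F[w]\leqslant c$, which \eqref{below} excludes. So $\{t:h+t\in\cP_c\}=(-\infty,0)$. This is the example announced in the remark after Corollary \ref{cor}.

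\end{document}
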